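\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cost}{\mathcal{C}}

\begin{document}

\title{Hot spots in a random sea: A large-deviation study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability of hot spots is derived from the white-noise paraxial wave
equation for a directionally spread sea crossing a random medium. For small
freak index $\gamma$, the time-averaged intensity exceeds $u$ times its mean
with probability $\exp\{-[J(u)+o(1)]/\gamma^2\}$. The function $J$ is the least
action of a branching network of rays, and depends neither on the spectrum of
the medium nor on the wavelength. It is of order $u-1$ near $u=1$ and of order
$u^2$ for large $u$, which no $\chi^2$ distribution reproduces. Above a sharp
threshold, freak waves are exponentially more frequent than predicted by the $K$
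distribution with the correct variance.
\end{abstract}

\maketitle

In this Letter, we calculate how often random refraction concentrates a
directionally spread sea into a hot spot. The calculation starts from the wave
equation and involves no fitted distribution. When the freak index is small, the
logarithm of the probability is given to leading order, including the
coefficient, by a variational problem for rays that merge into trees. The same
problem governs the instantaneous intensity, whose tail has the Rayleigh
exponent up to a sharp threshold and is a stretched exponential of index $2/3$
well beyond it. We also obtain an upper bound that holds at every freak index.

Heller et\,al.~\cite{hel08} characterized refraction by the freak index, the
ratio of the typical deflection to the angular spread of the incoming sea. In a
microwave experiment, H\"ohmann et\,al.~\cite{hoh10} found that the
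time-averaged intensity $s$ mostly follows a $\chi^2$ law with $\nu$ degrees of
freedom, which implies a $K$ distribution for the instantaneous intensity $I$.
This description failed at the hot spots, where it underestimated the
probability of the largest event by five orders of magnitude. Ying
et\,al.~\cite{yin11} fitted the same laws to simulations, with $\nu$
proportional to the inverse square of the freak index. Garnier
et\,al.~\cite{gar25} later derived closed equations for the variance of $s$. For
a single incoming plane wave, Metzger et\,al.~\cite{met14} obtained the scaling
of the highest waves from fold caustics, and Kolokolov and Lebedev~\cite{kol24}
estimated the intensity tail in turbulence by a saddle-point method. To our
knowledge, the tail of $s$ for a spread sea has not been derived before.

We consider the paraxial equation
\begin{equation}\label{eq:wave}
 i\partial_t\psi=-\tfrac12\partial_x^2\psi+V(t,x)\psi\,,\qquad
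 \E\,V(t,x)V(t',x')=\delta(t-t')\,C(x-x')\,,
\end{equation}
with a centered Gaussian potential, read in the Stratonovich sense so that the
evolution is unitary~\cite{daw84}. The ``time'' $t$ is the distance traveled,
the probe is at $t=1$, and the transverse coordinate $x$ is measured in Fresnel
lengths. The wavelength thus enters the equation only through
$C(x)=\int S(k)e^{ikx}dk$. We assume that the spectrum $S$ is continuous, that
$S(0)>0$, and that $D=\int k^2S(k)\,dk$ is finite. The incoming sea is a
Gaussian superposition of plane waves $e^{i\sigma Px}$ with weight
$\rho(P)=(2\pi)^{-1/2}e^{-P^2/2}$. If $\psi_P$ is the solution starting from one
such wave, then
\begin{equation}\label{eq:s}
 s=\int\rho(P)\,|\psi_P(1,0)|^2\,dP\,,\qquad \Prob(I>I_0)=\E\,e^{-I_0/s}\,,
\end{equation}
and $\E s=1$. The freak index is $\gamma=\sqrt D/\sigma$. It uses the deflection
accumulated up to the probe, and for a given medium it is a constant multiple of
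the index of Ref.~\cite{hel08}. By $\gamma\to0$ we mean $\sigma\to\infty$ with
$S$ fixed.

The result is expressed through rays $X(t)=x(t)/\sigma$, $0\le t\le1$, traced
backwards from the probe. A \emph{flow} is a measure $\Pi$ on paths with
absolutely continuous slope, together with a Borel function $G(t,X)\ge0$. All
rays start at $X(0)=0$, their initial slopes are distributed by Lebesgue measure
on the real line, and each obeys $|\ddot X(t)|\le G(t,X(t))$ for almost all $t$.
The action and the yield of a flow, and the least action for a given yield, are
\begin{equation}\label{eq:J}
 \A=\frac12\int_0^1\sum_{X\in\mathbb R}G(t,X)^2\,dt\,,\qquad
 Y=\int\rho\big(\dot X(1)\big)\,d\Pi\,,\qquad
 J(u)=\inf_{Y\ge u}\A\,.
\end{equation}
The action contains a sum over $X$, not an integral. Each bent branch is paid
for once, however many rays it carries. Costs of this type are known from
branched transport~\cite{ber09} and from the large deviations of coalescing
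Brownian motions~\cite{dor10}. Our main result is that for every such medium and
every $u>1$,
\begin{equation}\label{eq:main}
 \lim_{\gamma\to0}\gamma^2\ln\Prob(s>u)=-J(u)\,.
\end{equation}
The function $J$ is continuous, is $O(u-1)$ as $u\to1$, and satisfies
\begin{equation}\label{eq:bounds}
 \max\Big\{2(u-1),\ \frac\pi4(u-1)^2\Big\}\le J(u)\le17u^2\,.
\end{equation}
Without taking any limit, we show in addition that
\begin{equation}\label{eq:finite}
 \Prob(s>u)\le\exp\Big(1-\frac{u^2}{\pi e^2\gamma^2}\Big)
 \qquad\text{for all $\gamma>0$ and $u\ge5$.}
\end{equation}

The freak wave probability follows from Eq.~(\ref{eq:s}). The average there is
at least $e^{-I_0/u}\Prob(s>u)$, and a matching upper bound results from cutting
the range of $s$ into finitely many intervals. Hence for $v>0$,
\begin{equation}\label{eq:I}
 \lim_{\gamma\to0}\gamma^2\ln\Prob(I>v/\gamma^2)=-\Lambda(v)\,,\qquad
 \Lambda(v)=\min_{u\ge1}\Big[\frac vu+J(u)\Big]\,.
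\end{equation}
The Rayleigh value $\Lambda=v$ holds precisely up to
$v_c=\inf_{u>1}uJ(u)/(u-1)$, which is finite and at least $2$. For large $v$,
Eq.~(\ref{eq:bounds}) gives $1.7\le\Lambda(v)/v^{2/3}\le4.9$.

A $\chi^2$ law would instead give $-\ln\Prob(s>u)\sim\frac\nu2(u-1-\ln u)$. This
is quadratic at $u=1$ and linear at infinity, the reverse of $J$, so no choice
of $\nu$ agrees with Eq.~(\ref{eq:main}). If $\nu=2/\mathrm{Var}\,s$ is matched
to the variance, then $\nu$ is of order $\gamma^{-3}$, as we verify at the end.
The true exponent of a hot spot is therefore of order $\nu^{2/3}$ rather than
$\nu$. The corresponding $K$ distribution has $\Lambda=v$ for all $v$, and above
$v_c$ it is too small by a factor $\exp\{[v-\Lambda(v)+o(1)]/\gamma^2\}$.

We begin the derivation with the properties of $J$. A window of initial slopes
$P_0+a\sum_{j\ge1}e_j2^{-j}$, with $e_j=\pm1$, can be gathered into the single
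ray $P_0t$ by a binary tree
\begin{equation}\label{eq:tree}
 X(t)=P_0t+a\sum_{j\ge1}e_j2^{-j}q_j(t)\,.
\end{equation}
Take $q_j(t)=T_jq(t/T_j)$ with $T_j=2^{(1-j)/2}T$, where $q(z)=z-4z^4+3z^5$ for
$z\le1$ and $q=0$ afterwards. At time $t<T$ there are at most $2T^2/t^2$
branches, and cross terms cancel in the sum over signs. Since
$\int_0^1(q''/z)^2dz=48$, the action is at most
$48a^2T^2\sum_j4^{-j}T_j^{-3}<41a^2/T$.

Now cut $[-a,a]$ into 16 equal windows, gather each by $T=1/2$, and bring the 16
rays uniformly to slope zero. The action is at most $(82/16+85/16)a^2$, and the
yield is at least $2a\rho(0)$. Choosing $a=u\sqrt{\pi/2}$ gives $J\le17u^2$.
Sending the window $[1,1+2a]$ to the final slope $1$ in the same way costs at
most $83a^2$ and gains a yield $\sim2a^2|\rho'(1)|$. Thus $J=O(u-1)$ near $u=1$.

For the lower bounds, note that by the Cauchy--Schwarz inequality no ray changes
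its slope by more than $\sqrt{2\A}$. Hence $Y\le1+2\rho(0)\sqrt{2\A}$, which is
the quadratic bound in Eq.~(\ref{eq:bounds}). The linear bound uses a reduction
to a finite \emph{forest}, which we shall need again. Cut the slopes $[-Q,Q)$
into cells of length $\delta$, and pick from each a ray whose $\rho(\dot X(1))$
is at least the cell average. Order these rays by decreasing
$\rho(\dot X(1))$. Stop each one when its position and slope first agree with
those of a retained earlier ray, and let its weight $\delta$ follow that ray.
The yield of $[-Q,Q)$ has not decreased. Two retained pieces share a position
only at countably many times, so the action $\sum_i\frac12\int\ddot X_i^2dt$ of
the forest is at most that of the flow, on every time interval.

A tree of this forest with action $\Delta^2/2$ draws its cells from within
$\Delta+\delta$ of its final slope. Compared with straight rays, it raises the
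yield by at most $(\Delta+\delta)^2\max|\rho'|$. There are at most $2Q/\delta$
trees, so $\sum(\Delta+\delta)^2\le(\sqrt{2\A}+\sqrt{2Q\delta})^2$. Letting
$\delta\to0$ and then $Q\to\infty$ gives $Y-1\le2\A/\sqrt{2\pi e}$, and
Eq.~(\ref{eq:bounds}) follows.

To see that $J$ is continuous, take a flow with $\A\le M$ and the windows
$[P_k,P_k+2a]$, where $P_k=k(2\sqrt{2M}+3)$, $k\ge1$, and $a\le1$. Rays from
different windows never meet for $t>0$, so their actions add. Among the first
$\lfloor2M/a^2\rfloor+1$ windows there is therefore one in which no slope
changes by as much as $a$. Rerouting it through a tree to the final slope
$P_k-2a$ costs $O(a^2)$. The yield rises by at least a positive amount depending
only on $a$ and $M$. As $a$ is arbitrary and $J$ is monotone, continuity
follows.

We now turn to the waves. By reciprocity, $s$ has the same law as
$\langle\rho(P)\rangle$ at $t=1$. Here $P=p/\sigma$ with $p=-i\partial_x$,
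$\langle A\rangle=\langle\phi|A|\phi\rangle$, and $\phi$ solves
Eq.~(\ref{eq:wave}) from the point source $\sqrt{2\pi/\sigma}\,\delta(x)$, which
has unit density in $P$. We use the variational formula of Bou\'e, Budhiraja and
Dupuis~\cite{bud00}. For any bounded measurable functional $\mathcal F$ of the
noise, it states that
\begin{equation}\label{eq:bd}
 -\gamma^2\ln\E\,e^{-\mathcal F(V)/\gamma^2}
 =\inf_h\E\big[\Cost+\mathcal F(V+h)\big]\,,\qquad
 \Cost=\frac12\int_0^1\lambda^2dt\,,\qquad \lambda=\gamma\|h(t)\|_S\,.
\end{equation}
The real controls $h(t,x)=\int\tilde h(t,k)e^{ikx}dk$ may depend on the noise up
to time $t$, and $\|h\|_S^2=\int|\tilde h|^2S^{-1}dk$. In particular,
$|h'|\le\int|k\tilde h|\,dk\le\sigma\lambda$. In the potential $V+h$, It\^o's
formula reads
\begin{equation}\label{eq:ito}
\begin{split}
 d\langle A\rangle&=\big\langle i[\tfrac12p^2+h,A]\big\rangle\,dt
 +\int S(k)\,\langle e^{-ikx}Ae^{ikx}-A\rangle\,dk\,dt+dN\,,\\
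 d[N]&=\int S(k)\,\big|\langle[e^{ikx},A]\rangle\big|^2dk\,dt\,,
\end{split}
\end{equation}
where $N$ is a local martingale with quadratic variation $[N]$.

Apply this first to $f_r(P)=(1+P^2/r^2)^{-1}$, which satisfies
\[
 |f_r(P+z)-f_r(P)|\le\frac{|z|}r\sqrt{f_r(P)f_r(P+z)}\,,\qquad
 \frac{f_r(P+z)+f_r(P-z)}2-f_r(P)\le\frac{z^2}{r^2}f_r(P)\,.
\]
Both inequalities are checked by writing $f_1=\mathrm{Im}\,(P-i)^{-1}$. The
first gives $|\langle[e^{ikx},f_r]\rangle|\le|k|\langle f_r\rangle/(\sigma r)$,
so that
\begin{equation}\label{eq:lor}
 d\langle f_r\rangle\le\Big(\frac\lambda r+\frac{\gamma^2}{r^2}\Big)
 \langle f_r\rangle\,dt+dN\,,\qquad
 d[N]\le\frac{\gamma^2}{r^2}\langle f_r\rangle^2dt\,.
\end{equation}
This estimate extends the evolution by continuity to the point source, for which
initially $\langle f_r\rangle=\pi r$. For $h=0$, the increase of
$\ln\langle f_r\rangle$ is at most $\gamma^2/r^2$ plus a martingale of quadratic
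variation at most $\gamma^2/r^2$. It exceeds $1$ with probability at most
$\exp[1-r^2/(2\gamma^2)]$. Since $\rho\le\rho(0)f_r$ for $r^2\ge2$, setting
$u=e\pi r\rho(0)$ proves Eq.~(\ref{eq:finite}).

The same estimate allows us to truncate the source to $|P|\le Q$. We have
$\rho\le f_1$, and for the discarded part Eq.~(\ref{eq:lor}) bounds the mean of
$\langle f_1\rangle\exp(-\gamma^2-\int\lambda\,dt)$ at $t=1$ by $2/Q$. Where
$\Cost$ is below a fixed bound, a large $Q$ therefore changes $\sqrt s$
arbitrarily little, except with arbitrarily small probability. This is uniform
in the control and in $\gamma\le1$. From now on $\phi$ is the truncated wave,
with $\|\phi\|^2=2Q$.

Next we show that hot spots are no more likely than Eq.~(\ref{eq:main}) asserts.
Suppose that $\Prob(s>u)\ge e^{-c/\gamma^2}$ along a sequence $\gamma\to0$, and
let $0<\epsilon<1/2$. With $\mathcal F=(c+1)\mathbf 1_{s\le u}$,
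Eq.~(\ref{eq:bd}) provides controls with $\E[\Cost+\mathcal F]\le c+\epsilon$.
By Markov's inequality, $\Cost\le c+2\epsilon$ and $s>u$ hold together with
probability at least $\epsilon/(c+2\epsilon)$. For a large fixed $Q$, the event
\begin{equation}\label{eq:event}
 \Cost\le c+2\epsilon\,,\qquad\langle\rho(P)\rangle_{t=1}\ge u-\epsilon
\end{equation}
thus has probability bounded away from zero. We extract a flow from it.

Take for $A$ the Weyl operator of a smooth compactly supported function
$\varphi(X,P)$. It is a rapidly convergent superposition of the operators
$W=e^{i(\xi X+\zeta P)}$. The kinetic term in Eq.~(\ref{eq:ito}) has the symbol
$P\partial_X\varphi$ exactly. Since $e^{-ikx}We^{ikx}=e^{ik\zeta/\sigma}W$ and
$S$ is even, both integrals over $k$ are $O(\sigma^{-2})$. For the control term
we have
\[
 i[h,W]=i\big[h(x)-h(x+\zeta/\sigma)\big]W=i\zeta F^\sigma W+\lambda\,o(1)\,,
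 \qquad F^\sigma=-h'/\sigma\,.
\]
Indeed, the error is at most
$\|h\|_S(\int S\,|e^{ik\zeta/\sigma}-1-ik\zeta/\sigma|^2dk)^{1/2}$. This is
bounded by $2|\zeta|\lambda$, and is $\lambda\,o(1)$ by dominated convergence.

Let $\mu_t^\sigma$ be the Husimi distribution of $\phi$ in the variables
$(X,P)$, formed with a Gaussian window of width $\sigma^{-1/2}$ in $x$. The
smoothing changes the Weyl operators by $o(1)$ in norm. Within the window, $h'$
may be replaced by its central value, because
$|h'(x+y)-h'(x)|^2\le2\|h\|_S^2[D+C''(y)]$ and the bracket vanishes as $y\to0$.
On the event (\ref{eq:event}) we obtain
\begin{equation}\label{eq:liouville}
 \int\varphi\,d\mu^\sigma_t-\int\varphi\,d\mu^\sigma_0
 =\int_0^t\!\!\int\big(P\partial_X\varphi+F^\sigma\partial_P\varphi\big)\,
 d\mu^\sigma_{t'}\,dt'+o(1)\,,
\end{equation}
in probability and uniformly in $t$. By a diagonal argument we can select one
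realization in (\ref{eq:event}) for each $\sigma$, such that the error tends to
zero for a countable $C^1$-dense family of $\varphi$.

Since $|F^\sigma|\le\lambda$, the right-hand side is equicontinuous in $t$ up to
$o(1)$. Along a subsequence, $\mu^\sigma_t$ converges vaguely to some $\mu_t$
for every $t$, and $\mu_0$ is Lebesgue measure on $\{0\}\times[-Q,Q]$. We may
also assume weak convergence in $L^2(0,1)$ of $\lambda$ to $\bar\lambda$, and of
$\sup_{X\in B}|F^\sigma|$ to a function $G_B$, for every closed rational
interval $B$.

The functionals $h\mapsto h'(x_i)$ have the Gram matrix $-C''(x_i-x_j)$. For
points $x_i/\sigma$ in finitely many disjoint intervals $B_i$, it tends
uniformly to $D\delta_{ij}$ by the Riemann--Lebesgue lemma. Hence
$\sum_i\sup_{B_i}|F^\sigma|^2\le[1+o(1)]\lambda^2$. The square root of this
inequality is a convex constraint and passes to weak limits. If $G(t,X)$ denotes
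the infimum of $G_B(t)$ over intervals with $X$ in their interior, it follows
that for almost all $t$,
\begin{equation}\label{eq:sum}
 \sum_XG(t,X)^2\le\bar\lambda(t)^2\,.
\end{equation}
This is the origin of the sum in Eq.~(\ref{eq:J}).

Along a further subsequence the measures $F^\sigma\mu^\sigma_tdt$ converge
vaguely. Over the interior of $B$ the limit is dominated by $G_B\mu_tdt$, so it
equals $F\mu_tdt$ with $|F|\le G$. Thus $\mu_t$ solves the continuity equation
with velocity $(P,F)$. This field grows at most linearly, so mass is conserved
and second moments stay finite. By the superposition principle~\cite{amb08}, a
weakly continuous solution with square-integrable velocity is the marginal of a
measure on integral curves. Adding straight rays for $|P|>Q$, we have a flow
with $\A\le c+2\epsilon$. As no mass escapes, its yield is at least
$u-\epsilon$. The continuity of $J$ gives $c\ge J(u)$, which is the upper bound
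in Eq.~(\ref{eq:main}).

For the lower bound we must build a medium that makes the wave follow a given
flow. Let $c>J(u)$ and $\epsilon>0$. It suffices to find, for large $\sigma$, a
control with $\Cost\le c$ under which $s\le u$ has probability at most
$\epsilon$. Equation~(\ref{eq:bd}), with the same $\mathcal F$, then gives
\[
 \Prob(s>u)+e^{-(c+1)/\gamma^2}\ge e^{-[c+(c+1)\epsilon]/\gamma^2}\,.
\]
By continuity there is a flow with $\A<c$ and $Y>u$. We fix $Q$ so large that
the truncation uses up only part of the margins $Y-u$ and $\epsilon$. We then
choose, in this order, a profile $\eta$, a short time $T$, a cell size $\delta$,
a forest, and a trap strength $\kappa\le1$. The limit $\sigma\to\infty$ is taken
last. Constants written $c_0$ do not depend on $T$, $\delta$, $\kappa$ or
$\sigma$.

We first arrange for the rays of the forest to start out straight. For this we
use a \emph{delayed} version of the tree (\ref{eq:tree}). Fill $(T,2T]$ from
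right to left with slots of length $6T/(\pi j)^2$, and put
$q_j=t\,\vartheta_j(t)$. Here $\vartheta_j$ is a rescaled copy of a fixed smooth
step, falling from $1$ to $0$ in the middle third of slot $j$. In that slot
there are $2^j$ branches with $|\ddot X|\le c_0a2^{-j}j^4/T$. The action is at
most $c_0(a^2/T)\sum_j2^{-j}j^6$, which is again of order $a^2/T$.

Consider a branch of the forest at time $5T$, with slope $P_0$. Write the action
of the subtree feeding it as $\Delta^2/(10T)$. The centers of its cells lie
within $\Delta+\delta$ of $P_0$, and its position lies within $5T\Delta$ of
$5TP_0$. Replace the subtree by rays leaving the cell centers, gathered by a
delayed tree during $[2T,4T]$ and joined to the old branch by a cubic during
$[4T,5T]$. This costs $c_0(\Delta+\delta)^2/T$. The total is at most
$c_0(\A_0+Q\delta/T)$, where $\A_0$ is the action of the flow before time $5T$.
It is small if first $T$ and then $\delta$ is small.

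We also put the forest in general position on $[2T,1]$. Treat the branches one
at a time, each after the branch it joins. Move its merging time $t_i$ slightly
earlier, away from all previous merging and crossing times. Approximate it in
$H^2$ by a polynomial with the required positions and slopes at both ends. Then
add a small generic multiple of $(t-2T)^2(t_i-t)^2$, or of $(t-2T)^2$ for a
branch that runs to $t=1$. Action and yield change arbitrarily little. Apart
from the mergers, branches now meet only in finitely many transversal crossings,
none of them at a merging time or at $t=1$.

The wave will be carried along this forest in packets, by means of two
operations. Both are described in the frame $y=x-x(t)$ of a moving center. After
removal of the phase $\dot xy+\frac12\int\dot x^2dt$, the control acts in this
frame as the potential $h+\ddot xy$. We write
$g_w=(\pi w^2)^{-1/4}e^{-y^2/2w^2}$ and set
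\[
 L=\sigma^{1/30}\,,\qquad w_0=L/\ln\sigma\,,\qquad\tau=L^{-6}\,.
\]

The first operation \emph{guides} a packet. The cheapest profile of unit slope
is $-C'/D$, with squared norm $1/D$. By density there is an odd function $\eta$
with $\eta'(0)=1$ and $D\|\eta\|_S^2$ arbitrarily close to $1$, whose Fourier
transform is smooth and compactly supported in $\{S>0\}$. Fix an even function
$\eta_2=y^2+O(y^4)$ with a Fourier transform of the same kind. Let
$\ddot x=b\beta(t)$, where $b\ge L$, $|\beta|\le1$, and the total variation of
$\beta$ is bounded independently of $\sigma$. Put $\omega^2=\kappa b$. On a
fixed neighborhood of $y=0$, the equation
\[
 \Theta'^2=\eta_2+2(\beta/\kappa)(y-\eta)
\]
defines a function $\Theta=y^2/2+O(y^3)$, smooth in $y$ and $\beta$. Expand
$\Theta''=1+\theta_1y+\theta_2y^2+O(y^3)$, and take the control and the trial
packet
\begin{equation}\label{eq:guide}
 h=-\ddot x\,\eta+\tfrac12\omega^2\eta_2
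   -\tfrac12\omega(\theta_1\eta+\theta_2\eta_2)\,,\qquad
 g=(\omega/\pi)^{1/4}e^{-\omega\Theta-i\omega t/2}\,.
\end{equation}
The packet is cut off smoothly inside the neighborhood, with an error
exponentially small in $\omega$. Substitution gives
$(i\partial_t+\frac12\partial_y^2-h-\ddot xy)g
=O\big(\omega|y|^3(1+|\dot\beta|)\big)g$. The norm of this residual, integrated
over time, is $O(\omega^{-1/2})$. Up to its phase, $g$ also differs from
$g_{1/\sqrt\omega}$ by $O(\omega^{-1/2})$ in norm.

The second operation \emph{reshapes} a packet in a time $\tau$. It is the
inverse construction of a potential from a prescribed density, used for wave
packet splitting by Masuda and Nakamura and by Torrontegui
et\,al.~\cite{mas10}. For a probability measure $m$, let
$n(t,y)=\int g_{w(t)}(y-\alpha(t)\xi)^2\,m(d\xi)$, and let $\bar\xi(t,y)$ be the
mean of $\xi$ under the normalized integrand. Define
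\begin{equation}\label{eq:reshape}
 \Sigma=\int_0^y\Big[\frac{\dot w}w\,y'
 +\Big(\dot\alpha-\alpha\frac{\dot w}w\Big)\bar\xi\Big]dy'\,,\qquad
 U=-\partial_t\Sigma-\frac12\Sigma'^2+\frac{(\sqrt n)''}{2\sqrt n}\,.
\end{equation}
Then $\partial_tn+(n\Sigma')'=0$, so that $\sqrt n\,e^{i\Sigma}$ is an exact
solution in the potential $U$. We need three cases. In each, $\alpha$ and
$\ln w$ vary smoothly on the time scale $\tau$, with vanishing end derivatives
unless stated otherwise.

(i) If $m$ is concentrated at $0$, then
$U=\frac12y^2(w^{-4}-\ddot w/w)-\frac12w^{-2}$. This changes the width between
$\omega^{-1/2}$ and $w_0$. Adding a constant of order $1/\tau$ to $U$ gives the
packet any desired final phase.

(ii) If $m$ sits on two points $4L$ apart, $w=w_0$, and $\alpha$ falls from $1$
to $0$, then two packets of equal phase merge into one. The weights of $m$ are
proportional to their squared norms. The initial $\sqrt n$ agrees with their
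normalized sum up to an error smaller than any power of $1/\sigma$.

(iii) Let $m$ be uniform on a segment of length of order $L\ln\sigma$, less a
margin $2L$ at each end. Let $\alpha$ fall from $1$ to $0$, while $w$ starts and
ends at $w_0$ and stays within a factor $2$ of it. If initially
$\dot\alpha=\dot w/w=1/T'$, the initial phase is $y^2/2T'$. This turns a flat
diverging wave on the segment into $g_{w_0}$. The edges contribute a relative
error $O(1/\ln\sigma)$ in squared norm.

To obtain an admissible control, cut off $U-\ddot xy$ and the packet smoothly,
at distances between $L/2$ and $L$ from the convex hull of
$\alpha\,\mathrm{supp}\,m$. The packet is smaller there than any power of
$1/\sigma$. The derivatives of $\bar\xi$ are given by cumulants of $\xi$ and
$\xi^2$, and $\xi=O(L\ln\sigma)$. Therefore, when $|\ddot x|\le b$, the $l$th
derivative of the truncated potential is at most
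$(b+\tau^{-2})L^{2-l}\sigma^{o(1)}$ for each fixed $l$. Now apply a smooth
Fourier filter that equals $1$ near $k=0$ and is supported where $S>S(0)/2$. By
the derivative bounds, it changes the potential by less than any power of
$1/\sigma$. After filtering, $\|h\|_S$ is bounded by a constant times the $L^2$
norm before filtering. Disjointly supported reshapings thus contribute at most
\begin{equation}\label{eq:cheap}
 \tau\,(b+\tau^{-2})^2L^5\sigma^{o(1)}=(b^2/L+L^{23})\,\sigma^{o(1)}
\end{equation}
each to $\int\|h\|_S^2dt$.

We now assemble a trial wave $\Phi$ and its control in three stages. In the
first, the truncated source propagates freely up to a time $T'=T+o(1)$. Because
the source is concentrated on the scale $1/\sigma$, the Fresnel integral differs
by $o(1)$ in norm from $(i\sigma T')^{-1/2}e^{ix^2/2T'}$ restricted to
$|x|\le Q\sigma T'$.

In the second stage each cell is gathered into one packet. Cut its part of the
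wave into $2^{j_0}$ equal segments with length of order $L\ln\sigma$. Choose
$T'$ so that (iii) and (i) turn them into narrow packets just as slot $j_0$
begins. The packets then follow the delayed tree with $a=\delta/2$. In slot $j$,
two siblings of mean slope $\bar P$ are guided along
\[
 x_\pm=\sigma\bar Pt\pm\big[2L+(\sigma a2^{-j}t-2L)\vartheta_j(t)\big]\,,
 \qquad b=b_j=c_0\sigma\delta2^{-j}j^4/T\ge L\,.
\]
At the end of the slot they are widened, brought to equal phase, merged and
narrowed again. This takes a time $3\tau$, much less than the length of any slot
used. At $t=2T$ each cell has become one packet of squared norm $\delta+o(1)$.

In the third stage the packets are guided along the forest,
$x_i=\sigma X_i+d_i$, with $b$ a fixed multiple of $\sigma$. The offsets
$d_i=O(L)$ are switched on smoothly before the first merger. They are chosen so
that each branch arrives at a distance $4L$ from the branch it joins, on the
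side from which it approaches. The two packets are merged as before, in the
frame of the continuing branch. At a crossing, we switch off the guides of
packets closer than $L$ and leave the trial wave unchanged. This produces a
residual of norm $O(\sigma^{3/4})$ for a time $O(L/\sigma)$, whose integral is
$o(1)$.

It remains to check that the true wave, which also feels $V$, stays close to
$\Phi$. While a packet $\Phi_i$ is guided, we attach to it the phase factor
$\exp[-i\int V(t,x_i(t))\,dt]$. The phase corrections in (i) then depend only on
the past, as Eq.~(\ref{eq:bd}) requires. With $R$ the residual
$(\partial_t+\frac i2p^2+ih)\Phi$ at frozen noise phases, It\^o's formula gives
\begin{equation}\label{eq:overlap}
 \frac d{dt}\,\E\langle\Phi|\phi\rangle
 =\E\Big\langle R-\sum_i\Gamma_i\Phi_i\,\Big|\,\phi\Big\rangle\,.
\end{equation}
Here $\Gamma_i=C(0)-C(x-x_i)\le D(x-x_i)^2/2$ for a guided packet, and
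$\Gamma_i=C(0)/2$ otherwise.

Outside crossings the packets have disjoint supports, so their errors add in
quadrature. The effect of their controls on each other is smaller than any power
of $1/\sigma$. Each of the $O(\ln\sigma)$ slots, and the third stage, therefore
changes the overlap by $O(L^{-1/4})$. This includes the small jumps of $\Phi$
between operations. The free flight changes it by at most $QC(0)T'$, and the
initial segmentation by $o(1)$. At $t=1$ we conclude that
\[
 \E\|\phi-\Phi\|^2\le2QC(0)T+o(1)\,.
\]
The final packets have momenta $\sigma\dot X_i(1)$ with spread
$O(\sigma^{1/4})$. Hence $\langle\Phi|\rho(P)|\Phi\rangle$ tends to the yield of
the forest. For small $T$, Markov's inequality shows that $s\le u$ has
probability at most $\epsilon$ under the control.

The cost of the control has three parts. There are $O(\sigma)$ reshapings, and
the sum of their $b^2$ is $O(\sigma^2)$. By Eq.~(\ref{eq:cheap}) they contribute
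$o(1)$ to $\Cost$. The guides of the second stage are widely separated Schwartz
functions with spectrum in a fixed compact subset of $\{S>0\}$, where
$\|\cdot\|_S$ is equivalent to the $L^2$ norm. They contribute at most
\[
 c_0\gamma^2\,\frac Q\delta\sum_j2^jb_j^2\,\frac T{j^2}\le c_0\,\frac{Q\delta}T\,.
\]
In the third stage there are finitely many guides, and their cross terms vanish
by the Riemann--Lebesgue lemma. By Eq.~(\ref{eq:guide}) they contribute
$D\|\eta\|_S^2$ times the action of the forest, plus $O(\kappa)+o(1)$. With the
parameters chosen in the stated order, $\Cost\le c$ for large $\sigma$. This
completes the proof of Eq.~(\ref{eq:main}).

Finally we estimate the variance used in the comparison with the $\chi^2$ law.
Let $M(t,\xi,\zeta)$ be the power spectrum, with respect to $x$, of the
coherence function
$\int\rho\,\psi_P(t,x+\zeta/2)\psi_P^*(t,x-\zeta/2)\,dP$. Then
$\E s^2=\int M(1,\xi,0)\,d\xi$. The standard fourth-moment
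equation~\cite{gar25,gar14} takes the form
\begin{equation}\label{eq:fourth}
 \partial_tM+\xi\partial_\zeta M
 =\int4S(k)\sin^2(k\zeta/2)\,\big[M(\xi-k)-M(\xi)\big]\,dk\,,\qquad
 M|_{t=0}=\delta(\xi)\,e^{-\sigma^2\zeta^2}\,.
\end{equation}
It describes a particle at position $\zeta$ whose velocity $\xi$ jumps.
Histories without a jump contribute $1$ to $\E s^2$. With
$S_1=\int|k|S\,dk$, those with one jump contribute at most
\[
 \int S(k)\int_0^\infty k^4t^2e^{-\sigma^2k^2t^2}dt\,dk
 =\frac{\sqrt\pi\,S_1}{4\sigma^3}\,,
\]
with asymptotic equality by dominated convergence.

First jumps occur with density at most
$S(k)k^2\zeta^2e^{-\sigma^2\zeta^2}$ per unit time. Letting this source act for
a unit time gives a majorant, for all $t\le1$, of the part of $M$ that has
jumped. Its mass is $\sqrt\pi D/(2\sigma^3)$. For histories with several jumps,
let the last one occur at time $1-t$, so that $\zeta=-(\xi+k)t$. Then
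$|dt|\le|d\zeta/\zeta|$, while $4\sin^2(k\zeta/2)\le2|k\zeta|$. These histories
contribute at most $2S_1$ times the mass of the majorant. Altogether,
\begin{equation}
 \frac14-o(1)\le\frac{\sigma^3\,\mathrm{Var}\,s}{\sqrt\pi\,S_1}\le\frac14+D\,,
\end{equation}
and $\nu$ is of order $\gamma^{-3}$. The same power of the angular spread occurs
in the linear-response theory of Wang et\,al.~\cite{wan25}.

We have thus replaced the fitted tail of the hot spot distribution by a derived
one, in which the medium enters only through the freak index. The rate function
is a property of rays, in line with the nonresonant origin of hot spots proposed
in Ref.~\cite{hoh10}. However, a flow of finite action has $Y>1$ only if a set
of rays of positive measure travels together, so the relevant structures are
extended channels. Several questions remain open. We have no closed form for $J$
and no rate of convergence in Eq.~(\ref{eq:main}). The microwave scatterers were
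also too strong for Eq.~(\ref{eq:wave}) to apply. The excess over the $K$
distribution found here has the sign observed in that experiment, but we do not
claim a quantitative fit to its data.

\end{document}
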